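# When Is Indirect Inference Optimal for Privatized Data? A Sharp Threshold for the Gaussian Mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when moment matching extracts all of the information in a differentially private release. A curator publishes a sum of vector-valued queries on $n$ records, with Gaussian noise calibrated to $\mu$-Gaussian differential privacy. The queries and their number are arbitrary. We first prove a finite-sample inequality that does not involve the dimension. For $\mu\le1$, nonlinear procedures recover at most a fraction $(0.52\mu+290\sqrt{n/\mu}\,e^{-2\pi^2/\mu^2})^2$ of the Fisher information that moment matching misses. We then locate a sharp transition at $\mu^2\log n=8\pi^2$. Below it, every such release from a regular model has a locally Gaussian likelihood with a linear score. Given nondegenerate information and a root-$n$ pilot estimate, one step of indirect inference is then efficient among all estimators. Above it, and in particular at every fixed $\mu$, there are releases that retain asymptotically all of the information in the confidential data while their linear statistics retain none. Under the learning with errors assumption, no polynomial-time estimator based on these releases is even uniformly root-$n$ consistent.

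## 1 Introduction

Agencies and companies increasingly publish noisy summaries in place of individual records, with differential privacy (DP) as the formal guarantee (Dwork et al., 2006). An analyst who receives such a summary usually had no say in its design. The analyst must infer population parameters from the published numbers, a description of the mechanism, and a model for the confidential data. The likelihood is an integral over all possible databases and can rarely be evaluated (Williams and McSherry, 2010).

A practical alternative is to find the parameter whose simulated summaries match the observed one. Wang, Chang and Awan (2025) developed this approach, known as indirect inference, for privatized data. Their adaptive indirect estimator removes the bias caused by clamping. For summaries of fixed dimension, it has the smallest asymptotic variance among consistent estimators that are fixed smooth functions of the summary.

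This leaves open whether the analyst loses anything by giving up the likelihood. A Bayes or maximum likelihood estimator need not be a fixed smooth function of the summary. A release may also contain more numbers than there are records, so that no multivariate normal approximation is available.

In this work, we answer the question for the Gaussian mechanism on additive queries, with no restriction on the queries beyond their sensitivity.

### 1.1 Our contributions

- We prove that linear post-processing of a Gaussian release is nearly Bayes optimal, with explicit constants that do not depend on its dimension (Theorem 1). This bounds the Fisher information of the release from above in terms of its mean and covariance (Corollary 2).
- We show that when $\limsup\mu^2\log n<8\pi^2$, a linear statistic is locally asymptotically sufficient for every release (Theorem 3). A one-step indirect estimator is then efficient among all estimators. The number of simulated datasets may grow arbitrarily slowly, whatever the dimension (Theorem 4).
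- We show that the constant $8\pi^2$ is sharp. Above it, linear statistics can lose all of the information. Under a standard cryptographic assumption, no polynomial-time method can recover it (Theorem 5).

### 1.2 Related work

Indirect inference is due to Gouriéroux, Monfort and Renault (1993). Optimal weighting of estimating equations goes back to Godambe (1960) and Hansen (1982). Jiang and Turnbull (2004) proved optimality among smooth functions of a summary.

For privatized data, Bernstein and Sheldon (2018) and Wang et al. (2018) used normal approximations to the confidential statistic. Ferrando, Wang and Sheldon (2022) studied the parametric bootstrap, Ju et al. (2022) gave a sampler for the exact posterior, and Awan and Wang (2025) obtained finite-sample coverage by simulation. Asiaee and Pal (2026) derived limit laws for estimators from noisy sufficient statistics. Awan, Chen and Molinari (2026) justified posterior approximations through local limit theorems. The last two works treat summaries of fixed dimension.

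Linear estimation in Gaussian noise has been studied extensively; see Guo et al. (2011). Lee, Deb and Mukherjee (2025) analyzed high-dimensional posteriors under product priors when the Gram matrix has bounded operator norm. We bound only its diagonal. Balanov, Bendory and Edidin (2026) established near-efficiency of moment methods in latent-variable models where every observation is heavily noised. Here noise is added once, to a sum.

Our threshold is related to the smoothing parameter of a lattice (Micciancio and Regev, 2007). The hardness construction uses noise flooding from cryptography. It also borrows the idea of hiding a signal in measurements modulo one from Bruna et al. (2021) and Gupte, Vafa and Vaikuntanathan (2022).

The closest work is Wang, Chang and Awan (2025). Their framework includes non-additive mechanisms and non-Gaussian noise, which we do not treat. For Gaussian releases, we remove the restrictions on the dimension and on the competing estimators, and we find where optimality ends.

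## 2 Background and motivation

In this section, we define the release and the information available to moment matching. We then describe how additional information can hide in a release. Throughout, $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|$ is the $L^2$ norm, and logarithms are natural.

### 2.1 Differential privacy

A mechanism satisfies $\mu$-Gaussian DP ($\mu$-GDP) if its outputs on databases differing in one record are at least as hard to distinguish as $N(0,1)$ and $N(\mu,1)$ (Dong, Roth and Su, 2022).

**Definition (Gaussian release).** Let $\varphi_1,\dots,\varphi_n:\mathcal X\to\mathbb R^p$ be measurable, with $|\varphi_i(x)-\varphi_i(x')|\le1$ for all $i,x,x'$. The Gaussian release is
$$S=\sum_{i=1}^n\varphi_i(X_i)+\sigma Z,\qquad \sigma=1/\mu,$$
where $Z\sim N(0,I_p)$ is independent of the records.

The release satisfies $\mu$-GDP. After rescaling, the definition covers clamped moments, sufficient statistics for regression, histograms, marginal tables, and non-adaptive compositions of these. The dependence on $i$ allows public strata or covariates. In asymptotic statements, $\mu$, $p$ and the queries may all depend on $n$.

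### 2.2 Indirect inference and linear information

Let the records be i.i.d. from $P_\theta$, where $\theta$ lies in an open set $\Theta\subset\mathbb R^q$ and $\theta^*$ is the true value. We assume the usual regularity of the confidential model (Bickel et al., 1993, Section 2.1).

**(A1)** The laws $P_\theta$ have densities $p_\theta$, and $\theta\mapsto\sqrt{p_\theta}$ is continuously differentiable in $L^2$, with derivative $\frac12\ell_\theta\sqrt{p_\theta}$.

Write $\mathcal I(\theta)=\mathbb E_\theta\ell_\theta\ell_\theta^\top$ and
$$m(\theta)=\mathbb E_\theta S,\qquad \Gamma(\theta)=\sum_i\operatorname{Cov}_\theta\varphi_i(X_i),\qquad C(\theta)=\Gamma(\theta)+\sigma^2I,$$
$$B(\theta)=\frac1{\sqrt n}\frac{\partial m}{\partial\theta^\top}=\frac1{\sqrt n}\sum_i\mathbb E_\theta[\varphi_i\ell_\theta^\top].$$
Optimally weighted moment matching uses the estimating function $\Delta_n$, whose variance is $J_n$:
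$$\Delta_n(\theta)=B^\top C^{-1}(S-m),\qquad J_n(\theta)=B^\top C^{-1}B.$$
We call $J_n$ the *linear information* per record.

The statistic $\Delta_n$ is the best affine predictor of the confidential score $n^{-1/2}\sum_i\ell_\theta(X_i)$ from $S$. The score of the release is the conditional expectation of the confidential score given $S$ (Le Cam and Yang, 1988). We denote its variance by $\mathcal I_n^S(\theta)$. Thus $J_n\preceq\mathcal I_n^S\preceq\mathcal I$, and our question concerns the first inequality.

### 2.3 Information hidden in fractional parts

The following heuristic explains the threshold. Divide the records among $N$ cells. Suppose that each coordinate $S_j$ is an integer count, plus a common offset $\psi$, plus privacy noise.

The average of the $S_j$ has sampling error of order $\sqrt n/N$. It therefore cannot resolve $\psi$ to constant accuracy when $N\ll\sqrt n$.

The integer counts disappear from $e^{2\pi\mathrm iS_j}$. The average of these variables has mean $e^{2\pi\mathrm i\psi}e^{-2\pi^2/\mu^2}$ and error of order $N^{-1/2}$. It reveals $\psi$ modulo one when $N\gg e^{4\pi^2/\mu^2}$.

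Both conditions can hold once $n\gg e^{8\pi^2/\mu^2}$. We will prove that no release defeats moment matching at a smaller exponent.

## 3 Optimal inference from a Gaussian release

In this section, we first give the finite-sample inequality. We then define the estimator and establish its efficiency below the threshold. Finally, we show what fails above the threshold. All proofs are in Appendix A.

### 3.1 A dimension-free information inequality

For $0<\mu\le1$, define
$$\kappa=\Big(0.52\,\mu+290\sqrt{n/\mu}\;e^{-2\pi^2/\mu^2}\Big)^2 .$$

**Theorem 1 (Near-optimality of linear post-processing).** Let $X_1,\dots,X_n$ be independent with arbitrary laws, and let $S$ be a Gaussian release with $\mu\le1$. Let $L=\sum_i\ell_i(X_i)$, where each term is square integrable, and let $\hat L$ be the best affine predictor of $L$ from $S$. Then
$$\big\|\mathbb E[L\mid S]-\hat L\big\|^2\le\kappa\,\|L-\hat L\|^2 .\tag{1}$$
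Equivalently, $\|L-f(S)\|^2\ge(1-\kappa)\|L-\hat L\|^2$ for every measurable $f$.

Taking $L=n^{-1/2}\sum_ih^\top\ell_\theta(X_i)$ for each $h\in\mathbb R^q$ gives the following.

**Corollary 2 (Fisher information of the release).** Under (A1), for all $n$, $p$, $\theta$ and $\mu\le1$,
$$J_n\preceq\mathcal I_n^S\preceq J_n+\kappa\,(\mathcal I-J_n).$$

**Remark.** The order $\mu^2$ cannot be improved. Let $X_i$ take the values $-\frac12,0,\frac12$ with probabilities $\frac\theta2,1-\theta,\frac\theta2$, and let $\varphi_i(x)=x$. Then $J_n=0$. At $\theta=\frac12$ and $n=8\sigma^2$, we have $\partial_\theta\mathbb ES^2=2\sigma^2$ and $\operatorname{Var}(S^2)\le8\sigma^4$. The Cramér–Rao inequality gives $\mathcal I_n^S\ge1/(2n)=\mu^2\mathcal I/64$.

### 3.2 A one-step indirect estimator

The adaptive indirect estimator inverts the sample covariance of $R$ simulated releases, which requires $R>p$. We avoid this requirement by using the known noise covariance and the individual simulated records.

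Given $\theta$, draw independent $X_{ir},X_{ir}',X_{ir}''\sim P_\theta$ for $i\le n$ and $r\le R$. Set
$$u_{ir}=\frac{\varphi_i(X_{ir})-\varphi_i(X_{ir}')}{\sqrt2},\qquad y_{ir}=\frac{\ell_\theta(X_{ir})-\ell_\theta(X_{ir}')}{\sqrt{2n}},$$
$$\hat C=\sigma^2I+\frac1R\sum_{i,r}u_{ir}u_{ir}^\top,\qquad \hat B=\frac1R\sum_{i,r}u_{ir}y_{ir}^\top,\qquad \hat m=\frac1R\sum_{i,r}\varphi_i(X_{ir}'').$$
Let $\hat\Delta(\theta)=\hat B^\top\hat C^{-1}(S-\hat m)$ and $\hat J(\theta)=\hat B^\top\hat C^{-1}\hat B$.

**Definition (One-step indirect estimator).** For a pilot estimate $\tilde\theta$, rounded to the grid $\Theta\cap n^{-1/2}\mathbb Z^q$, let
$$\hat\theta=\tilde\theta+n^{-1/2}\hat J(\tilde\theta)^{-1}\hat\Delta(\tilde\theta).$$

This is Le Cam's one-step construction applied to the indirect inference criterion. Its cost is polynomial in $n$, $p$ and $R$, given routines that sample a record and evaluate the queries and the confidential score. Clamping and discrete data need no smoothing.

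### 3.3 Asymptotic properties below the threshold

Our only condition on the mechanism concerns the privacy level.

**(A2)** $\limsup_{n\to\infty}\mu_n^2\log n<8\pi^2$.

Let $q_\theta$ denote the density of $S$.

**Theorem 3 (Local asymptotic normality).** Assume (A1) and (A2), and consider any sequence of Gaussian releases. If $\theta_n\to\theta^*$ and $h_n$ is bounded, then under $\theta_n$,
$$\log\frac{q_{\theta_n+h_n/\sqrt n}(S)}{q_{\theta_n}(S)}=h_n^\top\Delta_n(\theta_n)-\frac12h_n^\top J_n(\theta_n)h_n+o_P(1).\tag{2}$$
If $J_n(\theta^*)\to J$, then $\Delta_n(\theta^*)\xrightarrow{d}N(0,J)$ under $\theta^*$.

For estimation, the release must also identify the parameter.

**(A3)** $J_n(\theta^*)\to J\succ0$.

**(A4)** The pilot is computed from $S$ and satisfies $\sqrt n(\tilde\theta-\theta^*)=O_P(1)$.

**Theorem 4 (Efficiency among all estimators).** Let $R\to\infty$ at any rate.

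1. Under (A1) and (A2), for every deterministic $\theta_n=\theta^*+O(n^{-1/2})$, both $\hat\Delta(\theta_n)-\Delta_n(\theta_n)$ and $\hat J(\theta_n)-J_n(\theta_n)$ are $o_P(1)$.
2. Under (A1)–(A4), $\sqrt n(\hat\theta-\theta^*)=J^{-1}\Delta_n(\theta^*)+o_P(1)$ and $\hat J(\tilde\theta)\xrightarrow{P}J$. Hence $\hat\theta$ is regular with limit $N(0,J^{-1})$, and its Wald confidence sets have asymptotically exact coverage.
3. Under (A1)–(A3), every sequence of estimators $T_n(S)$ and every bowl-shaped loss $w$ satisfy
$$\sup_{H\subset\mathbb R^q\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\ \mathbb E_{\theta^*+h/\sqrt n}\,w\big(\sqrt n(T_n-\theta^*)-h\big)\ge\mathbb E\,w\big(N(0,J^{-1})\big).$$
If (A4) also holds, $\hat\theta$ attains this bound for every bounded continuous $w$ of this kind.

By part 1 and (2), the local likelihood ratio can be computed in polynomial time up to a factor $1+o_P(1)$. Asymptotically most powerful tests of $\theta^*$ against $\theta^*+h/\sqrt n$ therefore need neither (A3) nor (A4).

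**Remark (Existence of a pilot).** A pilot satisfying (A4) can be built from $m$ and $C$ whenever $\Theta$ is bounded and, for some $c>0$ and all $\theta,\theta'$,
$$(m(\theta')-m(\theta))^\top(C(\theta)+C(\theta'))^{-1}(m(\theta')-m(\theta))\ge cn|\theta'-\theta|^2.\tag{3}$$
The construction is given in Section A.3.

### 3.4 Failure above the threshold

Consider the fixed model $X=(\xi_1,U)$, where $\xi_1\sim\operatorname{Bernoulli}(\theta)$ and $U$ is independent and uniform on $[0,1]$. This model satisfies (A1). The efficient estimator from the confidential data is the sample proportion $\bar\xi_1$.

Our computational statement uses learning with errors (LWE) with a polynomial modulus and a short secret (Regev, 2009; Applebaum et al., 2009).

**(LWE)** Let $d\to\infty$, and let $M$ be a prime with $d^2\le M\le d^{O(1)}$. Draw $A$ uniformly from $\mathbb Z_M^{d^2\times d}$. Draw $u\in\mathbb Z^d$ and $e\in\mathbb Z^{d^2}$ with independent entries of mass proportional to $e^{-x^2/(2d)}$. Then polynomial-size circuits distinguish $(A,Au+e\bmod M)$ from a uniform pair with advantage $o(1)$.

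**Theorem 5 (Sharpness and hardness).** Suppose that $\liminf\mu_n^2\log n>8\pi^2$. There are $\delta>0$ and Gaussian releases of dimension $p\le\sqrt n$, with polynomial-time queries specified by a public random matrix $A$, such that the following hold.

1. Some estimator satisfies $\sqrt n\,(T_n(A,S)-\bar\xi_1)\xrightarrow{P}0$, uniformly in $\theta$.
2. $J_n(\theta)=O(n^{-4\delta})$, uniformly in $\theta$ and $A$.
3. Under (LWE), every polynomial-time test based on $(A,S)$ has advantage $o(1)$ in distinguishing $\theta=\frac12$ from $\theta=\frac12+n^{-1/2+\delta}$.

If $\liminf\mu_n^2\log n>16\pi^2$, the same conclusions hold with a common query $\varphi_1=\dots=\varphi_n$.

Parts 1 and 2 are unconditional. They show that (2) fails above the threshold, since (2) with $J_n\to0$ would make local alternatives indistinguishable. In part 3, algorithms read $S$ to polynomially many bits.

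## 4 Numerical illustration

Table 1 evaluates Corollary 2 for a scalar parameter. Its entries are guarantees for every model satisfying (A1) and every release, in any dimension.

**Table 1.** Lower bounds on the relative efficiency $J_n/\mathcal I_n^S$ for all $n\le10^9$.

| $\mu$ | Upper bound on $\kappa$ | When $J_n/\mathcal I\ge0.5$ | When $J_n/\mathcal I\ge0.9$ |
|---|---|---|---|
| 1 | 0.30 | 0.76 | 0.96 |
| 0.5 | 0.068 | 0.93 | 0.99 |
| 0.25 | 0.017 | 0.98 | 0.998 |

At $\mu=1$, the critical sample size $e^{8\pi^2}$ exceeds $10^{34}$. Theorem 5 rules out a general efficiency theorem at fixed $\mu$, but the obstruction appears only far beyond realistic sample sizes when $\mu\le1$.

## 5 Discussion

Below $\mu^2\log n=8\pi^2$, the mean and covariance of a Gaussian release determine its local likelihood, however many statistics are published. Above this threshold, a release can contain information that no polynomial-time analyst can use, assuming LWE.

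Several questions remain. When all records must use the same query, we locate the threshold only between $8\pi^2$ and $16\pi^2$. We have not optimized the constant $0.52$ in Theorem 1. Our arguments also require Gaussian noise and queries chosen in advance, so adaptive compositions, Laplace noise and objective perturbation need further work.

## Appendix A Proofs and technical details

Write $V_i=\varphi_i(X_i)$ and $\Gamma=\sum_i\operatorname{Cov}V_i$. A prime on a function of $X_i$ means evaluation at an independent copy $X_i'$. Put $D_i=V_i-V_i'$, so that
$$|D_i|\le1,\qquad\frac12\sum_i\mathbb ED_iD_i^\top=\Gamma,\qquad\operatorname{tr}\Gamma\le n/2.$$
For $0<\mu\le1$, set
$$y=4\pi^2/\mu^2,\qquad\varepsilon=204\,\mu^{-1/2}e^{-y/2},$$
and let $k$ be the odd integer in $[y-1,y+1)$. Then $k\ge39$.

### A.1 Proofs for Section 3.1

The idea is that the effect of one record on any function of $S$ is nearly linear in that record's query. Orthogonality controls differences of derivatives between two values of a record. The first lemma expresses the error of the trapezoid rule through such differences, up to an exponentially small term.

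**Lemma 6 (Quadrature).** There are numbers $(\gamma_j)_{j\ge1}$, depending only on $\mu$, such that $\gamma_1=\mu/2$, $\gamma_j=0$ for odd $j$ with $1<j<k$, and
$$\sum_{j\ge1}\gamma_j^2\le(0.52\mu)^2,\qquad\sum_{j\ge k}\gamma_j^2\le\varepsilon^2,$$
with the following property. Let $u$ be entire, put $u_j=u^{(j)}/(\mu^j\sqrt{j!})$, and suppose that $(u_j(0))_j$ and $(u_j(1))_j$ are square summable. Then
$$u(1)-u(0)=\sum_{j\ge1}\gamma_j\big(u_j(0)+(-1)^{j-1}u_j(1)\big).\tag{4}$$

*Proof.* Let $\mathsf B_j$ and $\mathsf B_j(t)$ be the Bernoulli numbers and polynomials. The Euler–Maclaurin formula for $u'$ gives
$$u(1)-u(0)=\frac{u'(0)+u'(1)}2+\sum_{\substack{2\le j<k\\ j\text{ even}}}\frac{\mathsf B_j}{j!}\big(u^{(j)}(0)-u^{(j)}(1)\big)+\int_0^1\frac{\mathsf B_{k-1}(t)}{(k-1)!}u^{(k)}(t)\,dt.$$
For even $j$, we have $\mathsf B_j(1-t)=\mathsf B_j(t)$ and $\sup_{[0,1]}|\mathsf B_j(t)|=|\mathsf B_j|=2\zeta(j)j!/(2\pi)^j$. Set $\gamma_j=\mathsf B_j\mu^j/\sqrt{j!}$ for even $j<k$.

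For $0\le t\le\frac12$, Taylor expansion gives
$$u^{(k)}(t)=\sum_{r\ge0}a_r(t)u_{k+r}(0),\qquad u^{(k)}(1-t)=\sum_{r\ge0}(-1)^ra_r(t)u_{k+r}(1),$$
where $a_r(t)=\mu^{k+r}\sqrt{(k+r)!}\,t^r/r!$. Put $x=\mu^2t^2$. The identity $\binom{k+r}r=\sum_s\binom ks\binom rs$ yields
$$\sum_ra_r(t)^2=\mu^{2k}k!\sum_r\binom{k+r}r\frac{x^r}{r!}=\mu^{2k}k!\,e^x\sum_s\binom ks\frac{x^s}{s!}\le\mu^{2k}k!\,e^{x+2\sqrt{kx}}.$$
This bound justifies termwise integration. Since $k$ is odd, (4) holds with
$$\gamma_{k+r}=\int_0^{1/2}\frac{\mathsf B_{k-1}(t)}{(k-1)!}\,a_r(t)\,dt .$$

We now bound the coefficients. Since $\mu\sqrt k\le\sqrt{4\pi^2+1}$, we have $x/2+\sqrt{kx}\le6.62t$. Also $\int_0^{1/2}e^{6.62t}dt<4$. Minkowski's inequality gives
$$\Big(\sum_{j\ge k}\gamma_j^2\Big)^{1/2}\le16\pi\,\zeta(k-1)\,(k!/y^k)^{1/2}.$$
By Stirling's bound and $|k-y|\le1$,
$$k!/y^k\le\sqrt{2\pi k}\;e^{1/(12k)+1/y-y}\le16.4\,\mu^{-1}e^{-y}.$$
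Together these give $\sum_{j\ge k}\gamma_j^2\le\varepsilon^2$.

Next, $\gamma_2^2=\mu^4/72$. For even $j$ with $4\le j<k$, we have $j<y$, so $\gamma_j^2=4\zeta(j)^2j!/y^j\le120/y^4$. There are at most $y/2$ such terms. Therefore
$$\sum_j\gamma_j^2\le\frac{\mu^2}4+\frac{\mu^4}{72}+\frac{60}{y^3}+\varepsilon^2\le(0.52\mu)^2.\qquad\square$$

Let $\phi$ be the standard normal density on $\mathbb R^p$, and let $H_j=(-1)^j\nabla^j\phi/(\phi\sqrt{j!})$ be the normalized Hermite tensors. Parseval's identity reads $\|G\|^2=\sum_{j\ge0}|\mathbb E[G(Z)H_j(Z)]|^2$. For a square-integrable $F=f(S)$, define the symmetric tensors
$$A_j=\mathbb E[FH_j(Z)],\qquad T_{ij}=\mathbb E[FH_j(Z)\mid X_i]-A_j.$$
In particular, $T_{i0}=\mathbb E[F\mid X_i]-\mathbb EF$.

**Lemma 7 (Effect of one record).** We have
$$\sum_{j\ge0}|A_j|^2\le\|F\|^2,\qquad\sum_i\sum_{j\ge0}\mathbb E|T_{ij}|^2\le\|F\|^2.\tag{5}$$
Moreover,
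$$T_{i0}-T_{i0}'=\mu\langle A_1,D_i\rangle+\alpha_i+\beta_F(D_i),\tag{6}$$
where
$$\frac12\sum_i\mathbb E\alpha_i^2\le(0.52\mu)^2\|F\|^2,\qquad\beta_F(D)=2\sum_{\substack{j\ge k\\ j\text{ odd}}}\gamma_j\langle A_j,D^{\otimes j}\rangle.$$
The map $F\mapsto\beta_F(D)$ is linear, and $|\beta_F(D)|\le2\varepsilon\|F\|$ whenever $|D|\le1$.

*Proof.* The first inequality in (5) follows from Parseval's identity for $\mathbb E[F\mid Z]$.

For the second, consider the conditional Hoeffding projections $G_i=\mathbb E[F\mid X_i,Z]-\mathbb E[F\mid Z]$. Given $Z$, they are independent and centered. They are therefore orthogonal, and $\mathbb E[FG_i]=\|G_i\|^2$. Hence $\sum_i\|G_i\|^2\le\|F\|^2$. Parseval's identity given $X_i$ shows that $\|G_i\|^2=\sum_j\mathbb E|T_{ij}|^2$.

To prove (6), first suppose that $f$ is bounded. The function $U_i(v)=\mathbb Ef(S-V_i+v)$ is a Gaussian convolution of a bounded function, so it is entire. Differentiating the Gaussian density gives
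$$\nabla^jU_i(V_i)=\mu^j\sqrt{j!}\,(A_j+T_{ij}).$$
Apply Lemma 6 to $u(t)=U_i(V_i'+tD_i)$. Here
$$u_j(0)=\langle A_j+T_{ij}',D_i^{\otimes j}\rangle,\qquad u_j(1)=\langle A_j+T_{ij},D_i^{\otimes j}\rangle,$$
and both sequences are square summable by Parseval's identity. The terms involving $A_j$ cancel for even $j$. This proves (6) with
$$\alpha_i=\sum_{j\ge1}\gamma_j\big\langle T_{ij}'+(-1)^{j-1}T_{ij},D_i^{\otimes j}\big\rangle.$$
The tensors $T_{ij}$ and $T_{ij}'$ are independent and centered. By Cauchy–Schwarz,
$$\mathbb E\alpha_i^2\le2(0.52\mu)^2\sum_j\mathbb E|T_{ij}|^2,$$
and we sum over $i$ using (5). The bound on $\beta_F$ also follows from Cauchy–Schwarz and (5).

Every term of (6) is a continuous linear function of $F\in L^2$. The identity therefore extends to unbounded $f$. $\square$

*Proof of Theorem 1.* Write $\hat L=\mathbb EL+\langle w,S-\mathbb ES\rangle$. The residual has the form
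$$Y=L-\hat L=\sum_ir_i(X_i)-\sigma\langle w,Z\rangle,$$
where the $r_i$ are centered and $\sum_i\|r_i\|^2\le\|Y\|^2$. The normal equations $\operatorname{Cov}(Y,S)=0$ state that $\sum_i\mathbb E[r_iV_i]=\sigma^2w$. For any square-integrable $F=f(S)$, it follows that
$$\mathbb E[YF]=\sum_i\mathbb E[r_iT_{i0}]-\sigma\langle w,A_1\rangle=\sum_i\mathbb E\big[r_i\,(T_{i0}-\mu\langle A_1,V_i\rangle)\big].$$
By (6), the variance of $T_{i0}-\mu\langle A_1,V_i\rangle$ is $\frac12\mathbb E(\alpha_i+\beta_F(D_i))^2$. The Cauchy–Schwarz and Minkowski inequalities give
$$|\mathbb E[YF]|\le\|Y\|\Big\{0.52\mu\|F\|+\Big(\frac12\sum_i\mathbb E\beta_F(D_i)^2\Big)^{1/2}\Big\}.\tag{7}$$
The last square root is at most $\sqrt{2n}\,\varepsilon\|F\|$, and $204\sqrt2<290$. Taking $F=\mathbb E[Y\mid S]$ proves (1). The equivalent form follows from the Pythagorean identity. $\square$

### A.2 Proofs for Section 3.3: local asymptotic normality

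Theorem 1 alone reaches only the constant $4\pi^2$. To reach $8\pi^2$, we separate the directions in which $\Gamma$ is large. Lemma 8 shows that doubling the noise in these directions barely changes the law of the release. Lemma 9 improves Theorem 1 after this doubling.

In both lemmas, the records are independent, $\mu\le1$, $\Pi$ is an orthogonal projector, and $\Pi^\perp=I-\Pi$.

**Lemma 8 (Adding noise).** If $\tau\Pi\preceq\Gamma$ and $Z'$ is an independent standard normal vector, then
$$\operatorname{TV}\big(S,\ S+\sqrt3\,\sigma\Pi Z'\big)\le\sigma\Big(\frac{2\sqrt n}\tau+\varepsilon\sqrt{\frac{2n}\tau}\Big).$$

*Proof.* Let $(e_a)$ be an orthonormal basis of the range of $\Pi$. It has at most $n/\tau$ elements. Put
$$F_a=\mathbb E[\langle e_a,Z\rangle\mid S],\qquad\Phi^2=\sum_a\|F_a\|^2.$$
The hypothesis implies that each $e_a$ lies in the range of $\Gamma$. It also implies that the matrix $G_{ab}=e_a^\top\Gamma^+e_b$ satisfies $G\preceq I/\tau$, where $\Gamma^+$ is the pseudoinverse. With $c_a=\Gamma^+e_a$,
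$$\frac12\sum_i\mathbb E[\langle c_a,D_i\rangle D_i]=e_a,\qquad\frac12\sum_i\mathbb E[\langle c_a,D_i\rangle\langle c_b,D_i\rangle]=G_{ab}.$$

Apply (6) to $F_a$, multiply by $\langle c_a,D_i\rangle/2$, take expectations, and sum over $i$. For this choice of $F$, we have $\langle A_1,e_a\rangle=\|F_a\|^2$. Lemma 7 and Cauchy–Schwarz therefore give
$$\mu\|F_a\|^2\le(1+0.52\mu)\,\tau^{-1/2}\|F_a\|-\frac12\sum_i\mathbb E\big[\langle c_a,D_i\rangle\beta_{F_a}(D_i)\big].$$
Sum over $a$. The first terms on the right contribute at most $2\sqrt n\,\Phi/\tau$.

For a fixed vector $D$ with $|D|\le1$, linearity of $\beta$ gives
$$\frac12\Big|\sum_a\langle c_a,D\rangle\beta_{F_a}(D)\Big|\le\varepsilon\Big\|\sum_a\langle c_a,D\rangle F_a\Big\|.$$
By Cauchy–Schwarz over $i$ and $D_i$, the second terms contribute at most
$$\varepsilon\sqrt n\,\Big(2\sum_{a,b}G_{ab}\,\mathbb E[F_aF_b]\Big)^{1/2}\le\varepsilon\sqrt{2n/\tau}\;\Phi.$$
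Thus $\Phi\le\sigma(2\sqrt n/\tau+\varepsilon\sqrt{2n/\tau})$.

Finally, the density $q$ of $S$ satisfies $\nabla\log q(S)=-\mathbb E[Z\mid S]/\sigma$. For a fixed vector $z$,
$$\operatorname{TV}(S,S+z)\le\frac12\int|\langle z,\nabla q\rangle|\le\frac1{2\sigma}\big\|\langle z,\mathbb E[Z\mid S]\rangle\big\|.$$
Averaging over $z\sim N(0,3\sigma^2\Pi)$ bounds the total variation distance by $\sqrt3\,\Phi/2\le\Phi$. $\square$

**Lemma 9 (Refined inequality).** Suppose that $|\Pi D_i|\le\frac12$ for every $i$ and that $\Pi^\perp\Gamma\Pi^\perp\preceq\tau I$. Then (1) holds with $\kappa$ replaced by
$$\Big(0.52\mu+\varepsilon\sqrt{4ne^{-y}+32\tau}\Big)^2.$$

*Proof.* For $D=D_i$, telescoping gives
$$D^{\otimes j}=(\Pi D)^{\otimes j}+\sum_{r=0}^{j-1}(\Pi D)^{\otimes r}\otimes\Pi^\perp D\otimes D^{\otimes(j-1-r)}.$$
Let $A_jv$ denote the contraction of one index of $A_j$ with $v$. Since $A_j$ is symmetric,
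$$|\langle A_j,D^{\otimes j}\rangle|\le2^{-j}|A_j|+2|A_j\Pi^\perp D|.$$
The covariance hypothesis gives $\sum_i\mathbb E|A_j\Pi^\perp D_i|^2\le2\tau|A_j|^2$. Also $4^{-k}\le e^{-y}$. Hence
$$\frac12\sum_i\mathbb E\beta_F(D_i)^2\le2\varepsilon^2\sum_{j\ge k}\sum_i\mathbb E\langle A_j,D_i^{\otimes j}\rangle^2\le\varepsilon^2(4ne^{-y}+32\tau)\|F\|^2.$$
Substitute this bound into (7). $\square$

*Proof of Theorem 3.* Write $P=P_{\theta_n}$, and evaluate $\ell,m,\Gamma,C,B$ at $\theta_n$. Assumption (A2) implies
$$\mu\to0,\qquad\varepsilon^2\sigma^2\sqrt n\to0,\qquad\varepsilon^2ne^{-y}\to0.\tag{8}$$

**(1) A linear path.** Let $g$ be $h_n^\top\ell\,\mathbf 1\{|\ell|\le n^{1/4}\}$ minus its mean under $P$. By (A1), $p_{\theta_n}$ and $|\ell_{\theta_n}|^2p_{\theta_n}$ converge in $L^1$. Consequently,
$$\|g-h_n^\top\ell\|\to0,\qquad\|g\|=O(1),\qquad\eta:=\sup|g|/\sqrt n\to0,$$
with norms taken under $P$. Define $dP_t=(1+tg/\sqrt n)\,dP$ for $0\le t\le1$.

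The square-root densities of $P_1$ and $P_{\theta_n+h_n/\sqrt n}$ both equal
$$\Big(1+\frac{h_n^\top\ell}{2\sqrt n}\Big)\sqrt{p_{\theta_n}}+o(n^{-1/2})\quad\text{in }L^2.$$
Their $n$-fold products are therefore at total variation distance $o(1)$.

**(2) A noisier release.** Put $\tau=\sigma^2\sqrt n$, and let $\Pi$ project onto the eigenspaces of $\Gamma$ with eigenvalues above $\tau$. Define
$$\bar S=S+\sqrt3\,\sigma\Pi Z',$$
and let $\bar q_t$ be its density under $P_t$.

Since $|dP_t/dP-1|\le\eta$, the matrix $\Gamma_t$ computed under $P_t$ lies between $(1-\eta)\Gamma$ and $(1+\eta)\Gamma$. Lemma 8, with $\tau/2$ in place of $\tau$, bounds $\operatorname{TV}(S,\bar S)$ under each $P_t$ by $4\mu+2\varepsilon n^{1/4}$. By (8) and step (1),
$$\int|\bar q_0-q_{\theta_n}|\to0,\qquad\int|\bar q_1-q_{\theta_n+h_n/\sqrt n}|\to0.\tag{9}$$

The invertible transform $(I-\Pi/2)\bar S$ is a Gaussian release with queries $(I-\Pi/2)\varphi_i$ and noise covariance $\sigma^2I$. It satisfies the hypotheses of Lemma 9 under each $P_t$, with $2\tau$ in place of $\tau$. By (8), inequality (1) holds for $\bar S$ with a constant $\bar\kappa\to0$, uniformly in $t$.

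**(3) Integrating the score.** The density $\bar q_t(s)$ is a positive polynomial in $t\in[0,1]$, and
$$\partial_t\log\bar q_t(\bar S)=\mathbb E_t[L_t\mid\bar S],\qquad L_t=\sum_i\frac{g(X_i)/\sqrt n}{1+tg(X_i)/\sqrt n}.$$
Here $\mathbb E_tL_t=0$ and $\mathbb E_tL_t^2\le2\|g\|^2$. With $b=n^{-1/2}\sum_i\mathbb E_0[g\varphi_i]$,
$$\mathbb E_t\bar S=m+tb,\qquad\operatorname{Cov}_t(\bar S,L_t)=b,\qquad C_t:=\operatorname{Cov}_t\bar S=\Gamma_t+\sigma^2I+3\sigma^2\Pi.$$
The best affine predictor of $L_t$ is thus $b^\top C_t^{-1}(\bar S-m-tb)$.

The matrix $C_t$ lies between $(1-\bar\eta)C$ and $(1+\bar\eta)C$, where $\bar\eta=\eta+3/\sqrt n$. Also $b^\top C^{-1}b\le\|g\|^2$, since the left side is the variance of a projection of $L_0$. Replacing $C_t$ by $C$ therefore changes the predictor by $O(\bar\eta)$ in $L^2$ under $P_t$. Together with step (2), this gives
$$\partial_t\log\bar q_t(\bar S)=b^\top C^{-1}(\bar S-m-tb)+e_t(\bar S),\qquad\sup_t\mathbb E_te_t^2\to0.$$

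The identity $(1+x)^{-1}=1-x+x^2/(1+x)$ gives $\mathbb E_0[dP^n/dP_t^n]\le e^{2\|g\|^2}$. By Cauchy–Schwarz, $\sup_t\mathbb E_0|e_t|\to0$. Integrating over $t$ yields, under $P$,
$$\log\frac{\bar q_1}{\bar q_0}(\bar S)=b^\top C^{-1}(\bar S-m)-\frac12b^\top C^{-1}b+o_P(1).$$

**(4) Returning to the original release.** By (9), the last expansion remains true with $S$ in place of $\bar S$. Also by (9),
$$\frac{\bar q_0}{q_{\theta_n}}(S)=1+o_P(1),\qquad\frac{\bar q_1-q_{\theta_n+h_n/\sqrt n}}{q_{\theta_n}}(S)=o_P(1).$$
Since the expansion is $O_P(1)$, we may replace its left side by the left side of (2).

The projection inequality gives
$$(b-Bh_n)^\top C^{-1}(b-Bh_n)\le\|g-h_n^\top\ell\|^2\to0.$$
We may therefore replace $b$ by $Bh_n$, which proves (2).

For the normal limit, fix $h$ and put $w=C^{-1}Bh$ at $\theta^*$. Then $\sigma^2|w|^2\le h^\top J_nh$, so $|w|\to0$. The variable $h^\top\Delta_n$ is a Gaussian variable plus independent centered terms bounded by $|w|$. The Lindeberg central limit theorem applies. $\square$

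### A.3 Proofs for Section 3.3: the estimator

We use the intrinsic-dimension Bernstein inequality (Tropp, 2015, Theorem 7.7.1), applied to both signs. Let $Y_j$ be independent centered symmetric matrices with $\|Y_j\|_{\rm op}\le a$. Suppose that $\sum_j\mathbb EY_j^2\preceq V$, and put $v=\|V\|_{\rm op}$. For $t\ge\sqrt v+a/3$,
$$\mathbb P\Big(\Big\|\sum_jY_j\Big\|_{\rm op}\ge t\Big)\le8\,\frac{\operatorname{tr}V}v\exp\Big(-\frac{t^2/2}{v+at/3}\Big).\tag{10}$$

*Proof of Theorem 4.* By (A1), the confidential laws at $\theta^*$ and $\theta^*+O(n^{-1/2})$ are mutually contiguous. The same holds for the releases, so $o_P(1)$ statements transfer between these parameters.

**(1) Simulation error.** Work under $\theta_n$, and put $a=\mu^2/(2R)$. The vectors $C^{-1/2}u_{ir}/\sqrt R$ have squared length at most $a$. The sum of their centered outer products is
$$\Xi=C^{-1/2}(\hat C-C)C^{-1/2}.$$
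Apply (10) with $V=a(C^{-1/2}\Gamma C^{-1/2}+ee^\top)$, where $e$ is any unit vector. Then $a\le v\le2a$ and $\operatorname{tr}V/v\le n+1$. Since $a\log n\to0$ by (A2), we obtain $\|\Xi\|_{\rm op}\xrightarrow{P}0$.

Let $W=C^{-1}B$ and $\hat W=\hat C^{-1}\hat B$. Then
$$\hat C(\hat W-W)=\frac1R\sum_{i,r}u_{ir}(y_{ir}-W^\top u_{ir})^\top-\sigma^2W.$$
The right side has mean zero. By independence,
$$\mathbb E\big|C^{-1/2}\hat C(\hat W-W)\big|^2\le a\sum_i\mathbb E|y_{i1}-W^\top u_{i1}|^2=a\operatorname{tr}(\mathcal I-2J_n+W^\top\Gamma W)\le a\operatorname{tr}\mathcal I.$$
This tends to zero, so $|C^{1/2}(\hat W-W)|\xrightarrow{P}0$. It follows that $\hat J=\hat W^\top\hat C\hat W=J_n+o_P(1)$.

The variables $S$, $\hat m$ and $\hat W$ are independent, and
$$\hat\Delta-\Delta_n=(\hat W-W)^\top(S-m)-\hat W^\top(\hat m-m).$$
Given $\hat W$, the second moment of this difference is at most $|C^{1/2}(\hat W-W)|^2+|C^{1/2}\hat W|^2/R=o_P(1)$. This proves part 1.

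**(2) The one-step expansion.** Let $\theta_n=\theta^*+h_n/\sqrt n$ with $h_n$ bounded, and fix $z\in\mathbb R^q$. We can expand $\log(q_{\theta_n+z/\sqrt n}/q_{\theta_n})$ by (2) at $\theta_n$, or as a difference of two expansions at $\theta^*$. Equating the results gives
$$z^\top\Delta_n(\theta_n)-\tfrac12z^\top J_n(\theta_n)z=z^\top(\Delta_n(\theta^*)-Jh_n)-\tfrac12z^\top Jz+o_P(1).$$
Comparing $z$ with $-z$ shows that
$$J_n(\theta_n)\to J,\qquad\Delta_n(\theta_n)=\Delta_n(\theta^*)-Jh_n+o_P(1).$$
By part 1,
$$h_n+\hat J(\theta_n)^{-1}\hat\Delta(\theta_n)=J^{-1}\Delta_n(\theta^*)+o_P(1).$$

By (A4), with probability arbitrarily close to one, $\tilde\theta$ is one of a bounded number of deterministic grid points of this form. The simulations use independent randomness. A union bound therefore allows us to substitute $\tilde\theta$ for $\theta_n$. Regularity follows from Le Cam's third lemma, and coverage follows from Slutsky's theorem.

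**(3) The lower bound.** Theorem 3 establishes local asymptotic normality with nonsingular information $J$. The stated inequality is the Hájek–Le Cam local asymptotic minimax theorem for such experiments (van der Vaart and Wellner, 1996, Theorem 3.11.5). Attainment follows from part 2. $\square$

*Construction of a pilot under (3).* For distinct grid points $\theta,\theta'$, let
$$w=(C(\theta)+C(\theta'))^{-1}(m(\theta')-m(\theta)),$$
and let $D$ denote the left side of (3). Say that $\theta'$ beats $\theta$ if $\langle w,S-m(\theta)\rangle>D/2$. Almost surely, exactly one point of each pair beats the other.

Under $\theta$, this statistic has variance at most $D$. Its non-Gaussian summands are bounded by $|w|\le\sqrt D$. For $D\ge1$, Bernstein's inequality bounds the probability that $\theta'$ wins by $e^{-\sqrt D/10}$.

Define the radius of a grid point as its largest distance to a point that beats it, or zero if there is none. Let $\tilde\theta$ have the smallest radius. Its distance from any grid point $\theta$ is then at most the radius of $\theta$.

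Under the grid point nearest to $\theta^*$, the radius of that point exceeds $\rho/\sqrt n$ with probability at most
$$\sum_{z\in\mathbb Z^q,\ |z|>\rho}e^{-\sqrt c\,|z|/10}$$
for large $\rho$. This tends to zero as $\rho\to\infty$. Contiguity gives (A4). $\square$

### A.4 Proofs for Section 3.4

**Lemma 10 (Shifting binomial counts).** If $Y$ has independent coordinates $Y_j\sim\operatorname{Bin}(n_j,\frac12)$ and $z$ is an integer vector, then
$$\operatorname{TV}(Y,Y+z)^2\le2\sum_jz_j^2/n_j.$$

*Proof.* Let $f_s$ be the mass function of $\operatorname{Bin}(s,\frac12)$. Then
$$\sum_x\Big(\sqrt{f_s(x)}-\sqrt{f_s(x-1)}\Big)^2\le\sum_x\frac{(f_s(x)-f_s(x-1))^2}{f_s(x)+f_s(x-1)}=2\sum_xf_{s+1}(x)\frac{(s+1-2x)^2}{(s+1)^2}=\frac2{s+1}.$$
The Hellinger distance $\|\sqrt f-\sqrt g\|$ satisfies the triangle inequality and dominates total variation. Its square is subadditive over products. These three facts give the claim. $\square$

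*Proof of Theorem 5.* By hypothesis, there are constants $\omega\in(0,1)$ and $\delta\in(0,1/16)$ such that
$$\lambda:=e^{-2\pi^2\sigma^2/\omega^2}\quad\text{satisfies}\quad\lambda^{-2}\le n^{1/2-8\delta}$$
for large $n$. Set
$$d=\lceil n^\delta\rceil,\qquad N=\lceil n^{1/2-7\delta}\rceil,\qquad K=\lceil n^{1/2-3\delta}\rceil,\qquad p=d^2N.$$
Choose a prime $M\in[100n,200n]$, and draw $A$ uniformly from $\{0,\dots,M-1\}^{d^2\times d}$.

**(1) The release.** Use the binary digits of $U$ to give each record independent fair bits $\xi_2,\dots,\xi_d$, $\xi_1',\dots,\xi_{d^2}'$ and $\xi''$. Write $\xi=(\xi_1,\dots,\xi_d)$.

Index the coordinates of the release by $(a,j)$, with $a\le d^2$ and $j\le N$. Choose disjoint sets $\mathcal C_{aj}$ of $\lfloor n/p\rfloor$ record indices, and define
$$\varphi_i(X)_{aj}=\omega\Big(\xi''\,\mathbf 1\{i\in\mathcal C_{aj}\}+\frac{(A\xi)_a}{KM}+\frac{\xi_a'}M\Big).$$
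The range of $\varphi_i$ has diameter at most $\omega(1+2d\sqrt p/K)$, which is below one for large $n$.

Let $c$ and $c'$ be the sums of $\xi$ and $\xi'$ over all records. Let $H_{aj}$ be the sum of $\xi''$ over $\mathcal C_{aj}$. Then
$$S_{aj}=\omega\Big(H_{aj}+\frac{(Ac)_a}{KM}+\frac{c_a'}M\Big)+\sigma Z_{aj}.\tag{11}$$
All coordinates of $(c,c',H)$ are independent binomial variables. Only the law of $c_1=n\bar\xi_1$ depends on $\theta$.

**(2) An efficient estimator.** The average $N^{-1}\sum_je^{2\pi\mathrm iS_{aj}/\omega}$ equals
$$\exp\Big\{2\pi\mathrm i\Big(\frac{(Ac)_a}{KM}+\frac{c_a'}M\Big)\Big\}\cdot\frac1N\sum_je^{2\pi\mathrm i\sigma Z_{aj}/\omega}.$$
The second factor has mean $\lambda$, and $N\lambda^2\ge n^\delta$. By Hoeffding's inequality, this factor is within $\lambda/100$ of $\lambda$ for all $a$, with probability tending to one. Since $c_a'/M\le0.01$, the observed phases then determine every $(Ac)_a/(KM)$ modulo one to within $0.02$.

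Choose any $\hat c\in\{0,\dots,n\}^d$ that fits all observed phases to this accuracy. For $v=\hat c-c$, every $(Av)_a/(KM)$ then lies within $0.04$ of an integer.

Fix an integer vector $v\in[-n,n]^d$ with $|v_r|\ge K$ for some $r$. Condition on all entries of row $a$ except $A_{ar}$. The variable $(Av)_a/(KM)$ is uniform on a progression with $M$ terms and step $s=|v_r|/(KM)\in[1/M,0.01]$.

At most $Ms+2\le3Ms$ integers lie within $0.04$ of this progression. Each is that close to at most $0.08/s+1\le0.09/s$ of its terms. The row therefore passes with probability at most $0.27$.

The rows are independent, so the probability that any such $v$ passes every row is at most $(2n+1)^d(0.27)^{d^2}\to0$. Hence $|\hat c_1-c_1|<K=o(\sqrt n)$ with probability tending to one, uniformly in $\theta$. Taking $T_n=\hat c_1/n$ proves part 1.

**(3) The linear information.** By (11), $|\partial_\theta\mathbb ES_{aj}|\le\omega n/K$. The independent counts $H_{aj}$ give $C\succeq\omega^2n/(8p)\cdot I$. Therefore
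$$J_n\le8p^2/K^2=O(n^{-4\delta}),$$
which proves part 2.

**(4) Computational indistinguishability.** Put $\theta_0=\frac12$ and $\theta_1=\frac12+n^{-1/2+\delta}$. For $b\in\{0,\dots,M-1\}^{d^2}$, define
$$S^b_{aj}=S_{aj}+\omega b_a/M.$$
We will use the following consequence of Lemma 10. Replacing every $H_{aj}$ by $H_{aj}+z_a$, for integers with $\max_a|z_a|=O(n^{4\delta})$, changes the law of $H$ in total variation by
$$O(pn^{4\delta}/\sqrt n)=O(n^{-\delta}).\tag{12}$$

*First, let $b=Au+e\bmod M$ be an LWE sample.* With probability tending to one, every entry of $u$ and $e$ is at most $d$ in absolute value. Then $b=Au+e-Mz$ for an integer vector $z$ with $\max_a|z_a|\le d^2+2$.

By (11), $S^b$ is the release computed from the counts $c+Ku$, $c'+e$ and $H_{aj}-z_a$. Condition on $(A,u,e)$, which are independent of the counts. We have
$$\frac{K^2|u|^2+|e|^2}n\le\frac{K^2d^3+d^4}n\to0.$$
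Lemma 10 and (12) therefore show that the shifts of all fair binomial counts change their joint law by $o(1)$. The shift of $c_1$ is $o(\sqrt n)$, so it also changes the law of $c_1$ by $o(1)$ under $\theta_1$, by the binomial local limit theorem. Thus, under either parameter, $(A,S^b)$ and $(A,S)$ are at total variation distance $o(1)$.

*Second, replace $b$ by a uniform vector.* Given $(A,b)$, one can sample $S^b$ to the required precision in polynomial time under either parameter. Since $n$ and $M$ are polynomial in $d$, (LWE) implies that this replacement changes the acceptance probability of any polynomial-time test by $o(1)$.

*Third, compare the two parameters when $b$ is uniform.* Let $t$ be the integer nearest to $n^{1/2+\delta}/K$, so that $t=O(n^{4\delta})$. The means of $\operatorname{Bin}(n,\theta_1)$ and $\operatorname{Bin}(n,\theta_0)+Kt$ differ by $o(\sqrt n)$, and the ratio of their variances tends to one. By the local limit theorem, their total variation distance tends to zero.

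Adding $Kt$ to $c_1$ has the same effect on $S^b$ as adding $tA_{\cdot1}$ to $b$. Write
$$b+tA_{\cdot1}=b'+Mz,\qquad b'\in\{0,\dots,M-1\}^{d^2},\qquad0\le z_a\le t+1.$$
Given $A$, the vector $b'$ is uniform. By (12), applied conditionally on $(A,b)$, the integer shift $z$ can be absorbed into $H$ at cost $o(1)$. Hence, for uniform $b$, the laws of $(A,S^b)$ under $\theta_0$ and $\theta_1$ are at total variation distance $o(1)$.

Combining these three comparisons proves part 3.

**(5) A common query.** If $\liminf\mu_n^2\log n>16\pi^2$, we can take $\omega<1/\sqrt2$ above. Let each record choose its own cell uniformly, using further digits of $U$. The query no longer depends on $i$, and its range has diameter at most $\omega(\sqrt2+o(1))<1$.

With probability tending to one, every cell contains at least $n/(2p)$ records. Given the assignments, the $H_{aj}$ are independent fair binomial counts, so steps (2) and (4) apply conditionally. The covariance bound in step (3) follows from the law of total covariance. $\square$

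## References

Applebaum, B., Cash, D., Peikert, C. and Sahai, A. (2009). Fast cryptographic primitives and circular-secure encryption based on hard learning problems. *CRYPTO*.

Asiaee, A. and Pal, S. (2026). Noise-calibrated inference from differentially private sufficient statistics in exponential families. arXiv:2603.02010.

Awan, J., Chen, X. and Molinari, R. (2026). Large-sample Bayesian approximations for privatized data. arXiv:2604.24817.

Awan, J. and Wang, Z. (2025). Simulation-based, finite-sample inference for privatized data. *Journal of the American Statistical Association* 120, 1669–1682.

Balanov, A., Bendory, T. and Edidin, D. (2026). The generalized method of moments is (almost) statistically efficient in low-SNR Gaussian latent-variable models. arXiv:2605.30095.

Bernstein, G. and Sheldon, D. (2018). Differentially private Bayesian inference for exponential families. *NeurIPS*.

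Bickel, P., Klaassen, C., Ritov, Y. and Wellner, J. (1993). *Efficient and Adaptive Estimation for Semiparametric Models*. Johns Hopkins University Press.

Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. *STOC*.

Dong, J., Roth, A. and Su, W. (2022). Gaussian differential privacy. *Journal of the Royal Statistical Society B* 84, 3–37.

Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.

Ferrando, C., Wang, S. and Sheldon, D. (2022). Parametric bootstrap for differentially private confidence intervals. *AISTATS*.

Godambe, V. P. (1960). An optimum property of regular maximum likelihood estimation. *Annals of Mathematical Statistics* 31, 1208–1211.

Gouriéroux, C., Monfort, A. and Renault, E. (1993). Indirect inference. *Journal of Applied Econometrics* 8, S85–S118.

Guo, D., Wu, Y., Shamai, S. and Verdú, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Transactions on Information Theory* 57, 2371–2385.

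Gupte, A., Vafa, N. and Vaikuntanathan, V. (2022). Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. *FOCS*.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica* 50, 1029–1054.

Jiang, W. and Turnbull, B. (2004). The indirect method: inference based on intermediate statistics. *Statistical Science* 19, 239–263.

Ju, N., Awan, J., Gong, R. and Rao, V. (2022). Data augmentation MCMC for Bayesian inference from privatized data. *NeurIPS*.

Le Cam, L. and Yang, G. (1988). On the preservation of local asymptotic normality under information loss. *Annals of Statistics* 16, 483–520.

Lee, S., Deb, N. and Mukherjee, S. (2025). CLT in high-dimensional Bayesian linear regression with low SNR. arXiv:2507.23285.

Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. *SIAM Journal on Computing* 37, 267–302.

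Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. *Journal of the ACM* 56(6).

Tropp, J. (2015). An introduction to matrix concentration inequalities. *Foundations and Trends in Machine Learning* 8, 1–230.

van der Vaart, A. and Wellner, J. (1996). *Weak Convergence and Empirical Processes*. Springer.

Wang, Y., Kifer, D., Lee, J. and Karwa, V. (2018). Statistical approximating distributions under differential privacy. *Journal of Privacy and Confidentiality* 8(1).

Wang, Z., Chang, A. and Awan, J. (2025). Optimal debiased inference on privatized data via indirect estimation and parametric bootstrap. arXiv:2507.10746.

Williams, O. and McSherry, F. (2010). Probabilistic inference and differential privacy. *NeurIPS*.
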